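\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
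\DeclareMathOperator{\Div}{div}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\title[The square-root barrier]{The square-root barrier for exponential-polynomial parametrizations and bounded generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corvaja, Demeio, Rapinchuk, Ren and Zannier showed that purely exponential parametrizations reach very few points of a non-virtually abelian linear group. Once polynomial terms are allowed, whole arithmetic groups can be parametrized, by the theorems of Carter--Keller and Vaserstein. We prove that sparseness nevertheless holds for \emph{every} exponential-polynomial parametrization, as long as the parameters have polynomial size. If an $S$-arithmetic subgroup of a semi-simple group has about $T^{\kappa}$ points of height at most $T$, then such parameters reach at most $T^{\kappa/2+\eps}$ of them. The exponent is sharp for $\SL_n(\ZZ)$, and the same bound holds for bounded products of commutators and of conjugates.

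In particular, no bounded generation of $\SL_3(\ZZ)$ and no polynomial parametrization of $\SL_2(\ZZ)$ can be efficient. We also prove that \emph{a linear group in characteristic $0$ which is quasi-isometrically boundedly generated by cyclic subgroups is virtually solvable}. The Diophantine input is Vojta's inequality, proved in a recent preprint of OpenAI. From it we derive a general principle which bounds the number of values of a polynomial map by the number of values of its differential.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A group has {\bf Bounded Generation} (BG) if it is a product of finitely many cyclic subgroups. For linear groups in characteristic $0$, the case of semi-simple generators was settled in \cite{CRRZ} and \cite{CDRRZ}: the group must be virtually abelian. The explanation given in \cite{CDRRZ} is quantitative. A product of cyclic groups with semi-simple generators has a {\bf Purely Exponential Parametrization} (PEP), and a (PEP) set over a number field has only $\sim c(\log T)^r$ points of height at most $T$.

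The important examples of (BG) lie outside this theory, because they use unipotent generators. Carter and Keller \cite{CK} proved that $\SL_n(\ZZ)$, $n\geq 3$, is a bounded product of elementary matrices. The same holds for $\SL_2$ over rings of $S$-integers with infinitely many units \cite{MRS}. Vaserstein \cite{Vas} answered a question of Skolem by showing that even $\SL_2(\ZZ)$ is the set of values of one polynomial matrix; see also \cite{Zan,LN}. So sparseness seems to be lost as soon as polynomials enter.

These constructions pass through Dirichlet's theorem on primes and through powers with very large exponents, and the parameters they produce are enormous compared with the matrix being represented. The purpose of this paper is to show that this is unavoidable, and to determine how much can be reached without it. We begin with the definitions. Throughout, $H$ is the absolute multiplicative affine height; for a non-zero integer vector or matrix it is the largest absolute value of an entry.

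\begin{defi}
An {\bf exponential polynomial} is a function $f\colon\ZZ^k\to\Qbar^{\,s}$ with a given expression
$$f(\nu)=P_1(\nu)\chi_1(\nu)+\cdots+P_e(\nu)\chi_e(\nu),$$
where the $P_j$ are vectors of polynomials and the $\chi_j\colon \ZZ^k\to\Qbar^{\,*}$ are characters. The {\bf size} of the parameter $\nu$ is
$$M_f(\nu)=\max\{H(\nu),H(\chi_1(\nu)),\dots,H(\chi_e(\nu))\}.$$
A set $\Sigma$ is {\bf efficiently covered} by $f$ if, for some $C$, every $P\in\Sigma$ equals $f(\nu)$ for some $\nu$ with $M_f(\nu)\leq (2H(P))^C$.
\end{defi}

For arbitrary matrices $\gamma_i\in\SL_n(\Qbar)$, the map $\nu\mapsto\gamma_1^{\nu_1}\cdots\gamma_k^{\nu_k}$ is an exponential polynomial. When the $P_j$ are constant one recovers (PEP). In that case efficiency is automatic: by \cite[Theorem 1.8]{CDRRZ}, every purely exponential $f$ covers its own image efficiently.

Let $K$ be a number field, let $S$ be a finite set of places containing the archimedean ones, and let $G\subset\SL_n$ be a connected semi-simple $K$-group such that $\Gamma=G(\cO_S)$ is infinite. Put
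$$N_\Gamma(T)=\#\{\gamma\in\Gamma\colon H(\gamma)\leq T\},\qquad \kappa=\limsup_{T\to\infty}\frac{\log N_\Gamma(T)}{\log T}.$$
One has $\kappa>0$ by \cite[Theorem 1.7]{CDRRZ}. For $\SL_n(\ZZ)$, one has $N_\Gamma(T)\asymp T^{n^2-n}$ \cite{DRS}. Our main quantitative result is the following.

\begin{theo}[Square-root barrier]\label{main}
Let $\Gamma$ be as above and let $f\colon\ZZ^k\to\SL_n(\Qbar)$ be an exponential polynomial. Then for all $C,\eps>0$,
$$\#\{\gamma\in\Gamma\colon H(\gamma)\leq T,\ \gamma=f(\nu)\text{ for some }\nu\text{ with }M_f(\nu)\leq T^C\}\ll T^{\kappa/2+\eps}.$$
\end{theo}

The exponent depends neither on $f$, nor on the number of variables, nor on $C$. It cannot be lowered in general, as the upper unitriangular matrices of $\SL_n(\ZZ)$ show. Two special cases deserve to be stated.

\begin{coro}\label{classical}
Let $C\geq 1$.
\begin{enumerate}
\item Let $r\geq n(n-1)/2$. The number of matrices in $\SL_n(\ZZ)$ of height at most $T$ which are products of $r$ elementary matrices of height at most $T^C$ is $T^{n(n-1)/2+o(1)}$.
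\item Let $a,b,c,d\in\ZZ[x_1,\dots,x_k]$ satisfy $ad-bc=1$. The integer points of height at most $T^C$ give $O(T^{1+\eps})$ of the $\asymp T^2$ elements of $\SL_2(\ZZ)$ of height at most $T$.
\end{enumerate}
\end{coro}

Thus, for almost all matrices, every Carter--Keller factorization and every preimage under Vaserstein's map is larger than any fixed power of the matrix.

The barrier also applies to the forms of bounded width which make sense in anisotropic groups. Given a group $\Gamma$ and virtually solvable subgroups $\Delta_1,\dots,\Delta_t$, call a {\bf letter} any element
$$[a,b]\quad\text{or}\quad a\delta a^{-1},\qquad a,b\in\Gamma,\quad \delta\in\Delta_1\cup\dots\cup\Delta_t,$$
and call $a,b$ (resp.\ $a,\delta$) its {\bf constituents}.

\begin{theo}\label{letters}
Let $\Gamma=G(\cO_S)$ be as above, and fix $\Delta_1,\dots,\Delta_t$, $r$, $C$ and $\eps>0$. The number of $\gamma\in\Gamma$ of height at most $T$ which are products of $r$ letters with constituents of height at most $T^C$ is $O(T^{\kappa/2+\eps})$.
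\end{theo}

For comparison, every element of $\SL_n(\ZZ)$ is a product of six commutators when $n$ is large \cite{DV}.

For general linear groups, which may be much thinner than the square root of an ambient lattice, a separate argument gives the following.

\begin{theo}[Main application in group theory]\label{groups}\
\begin{enumerate}
\item If a subgroup of $\SL_n(\Qbar)$ is efficiently covered by an exponential polynomial with values in $\SL_n(\Qbar)$, then it is virtually solvable.
\item Let $\Gamma$ be a finitely generated linear group over a field of characteristic $0$, with word length $|\cdot|$. Suppose that, for some $\Delta_1,\dots,\Delta_t$, $r$ and $C$, every $\gamma\in\Gamma$ is a product of at most $r$ letters with constituents of length at most $C|\gamma|$. Then $\Gamma$ is virtually solvable.
\end{enumerate}
\end{theo}

Lubotzky, Mozes and Raghunathan \cite{LMR} showed that every $\gamma\in\SL_n(\ZZ)$ is a bounded product of elements of length $O(|\gamma|)$ taken from the standard copies of $\SL_2(\ZZ)$. Morris \cite{Mor} named this property {\it quasi-isometric bounded generation} and proved a version of it for all isotropic arithmetic groups. By (2), it never holds with finitely many cyclic, or even solvable, subgroups in place of the rank one subgroups, unless the linear group is virtually solvable. Part (1) extends the virtual solvability statement of \cite{CRRZ,CDRRZ}, over $\Qbar$, from (PEP) to all exponential polynomials. Unitriangular groups show that ``solvable'' cannot be replaced by ``abelian''.

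\begin{rema}\label{dependence}
Where \cite{CDRRZ} uses the Subspace Theorem, we use Vojta's inequality with truncated counting function. It was conjectured in \cite[Conjecture 2.3]{Voj} and is Theorem A of the recent preprint \cite{OAI}; see also \cite[Appendix A]{Kra} for an account of an independent formalized proof of a form of it. We need only the case of rational points over $\QQ$. This is stated as Theorem \ref{vojta} and is used once, in Proposition \ref{slopes}. All our main results depend on it, and a reader who prefers not to rely on a preprint may regard them as conditional on that statement.
\end{rema}

The proofs rest on a result which does not involve groups. Here is a representative case; the precise version is Theorem \ref{linear}.

\begin{theo}[Linearization principle]\label{linearintro}
Let $V\subset\A^n$ be a variety over $\QQ$, let $\pi\colon\A^n\to\A^k$ be a polynomial map with integer coefficients, and let $f_1,\dots,f_s\in\ZZ[x_1,\dots,x_n]$. For every $\eps>0$ and every non-empty set $A\subset V(\ZZ)$ of points of height at most $T$,
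$$\#\pi(A)\ll T^\eps\max_{x\in A}\ \#\{d\pi_x(v)\colon v\in T_xV\cap\ZZ^n,\ |df_j(v)|\leq|f_j(x)|\text{ for all }j\}.$$
\end{theo}

To apply it, we attach to a product of elementary matrices a bilinear differential form with integer coefficients. By the description of $K_2$ of a field, this form depends only on the product, up to terms $d\log a\otimes d\log b$. On the tangent vectors in Theorem \ref{linearintro} these terms can be made tiny. The integrality then forces the vectors $d\pi_x(v)$ to be isotropic for a pairing with values in the circle, and an uncertainty principle shows that an isotropic set has at most square-root size.

Several ideas have earlier sources. The use of $K_2$ and logarithmic forms against bounded elementary generation is due to van der Kallen \cite{vdK}, who treated $\SL_3(\CC[x])$. His argument needs independent transcendental elements; here they are replaced by large sets of integer points. Theorem \ref{small} is an arithmetic counterpart of McQuillan's tautological inequality \cite{McQ}, and is related to Pasten's reformulation of the $abc$ conjecture by small arithmetic derivatives \cite{Pas}. Its proof uses the algebraicity criterion for foliations of Bogomolov--McQuillan \cite{BM} and Campana--P\u aun \cite{CP}. McKinnon \cite{McK} deduced counting bounds from Vojta's conjecture by working on a product, and Zhang and Zhang \cite{ZZ} recently used the inequality on fiber powers to control logarithmic differentials.

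\vskip3mm
\noindent{\bf Notations and Conventions}
\begin{enumerate}
\item[*] From now on varieties are defined over $\QQ$, unless stated otherwise, and $T\geq2$. Implied constants may depend on all fixed data, but never on $T$ or on the points being counted.
\item[*] $R=\ZZ[1/N]$ for some $N\geq1$, and $S_N$ consists of $\infty$ and the primes dividing $N$. An element $a\in R$ with $|a|_w<1$ for all $w\in S_N$ is zero, by the product formula.
\item[*] $\SL_n$ is embedded in $\SL_m$, $m\geq n$, as the upper left block. An elementary matrix $e_{ij}(a)$ differs from the identity only by the entry $a$ in position $(i,j)$, $i\neq j$.
\item[*] If $L$ is a number field of degree $d$, an integral basis embeds $\SL_n(L)$ in $\SL_{nd}(\QQ)$. We call this {\it restriction of scalars}. It changes heights by at most a fixed power and a constant factor.
\end{enumerate}

\section{Brief review of heights and slopes}

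For Weil heights $h_{\cM}$ attached to line bundles we refer to \cite{BG}. A sequence of rational points of an irreducible variety is {\bf generic} if each proper closed subset contains only finitely many terms. A variety carrying such a sequence is geometrically irreducible. Since there are countably many closed subsets, every Zariski dense set of rational points contains a generic sequence. By Noetherianity, every sequence of rational points has a subsequence which is generic in some irreducible closed subvariety.

Let $D$ be an effective Cartier divisor on a projective variety $X$, and fix models over $\ZZ$. For $P\in X(\QQ)$ outside $D$, let $N^{(1)}(D,P)$ be the sum of $\log p$ over the primes $p$ modulo which $P$ meets $D$. Then $N^{(1)}(D,P)\leq h_D(P)+O(1)$.

\begin{theo}[Vojta's inequality, {\cite[Theorem A]{OAI}}]\label{vojta}
Let $X$ be a smooth projective geometrically irreducible variety over $\QQ$, let $D$ be a reduced simple normal crossings divisor, and let $\mathcal A$ be an ample line bundle. For every $\eps>0$ there is a proper closed subset $Z\subset X$ such that
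$$h_{K_X+D}(P)\leq N^{(1)}(D,P)+\eps h_{\mathcal A}(P)+O(1)\qquad\text{for all }P\in X(\QQ)\setminus Z.$$
\end{theo}

Now let $X$ be a complex projective manifold. A real numerical curve class $\alpha$ is {\bf movable} if it is non-negative on effective divisors. A non-zero torsion-free sheaf $\mathcal E$ has slope $\alpha(\det\mathcal E)/\mathrm{rk}\,\mathcal E$. We write $\mu_{\max}$ for the supremum of the slopes of its subsheaves, and $\mu_{\min}$ for the infimum of the slopes of its torsion-free quotients. The following facts are in \cite{GKP} and \cite[\S 2]{CP}. There is a unique Harder--Narasimhan filtration. Every morphism $\mathcal E\to\mathcal E'$ vanishes if $\mu_{\min}(\mathcal E)>\mu_{\max}(\mathcal E')$. Finally, $\mu_{\min}$ is additive under reflexive tensor products.

\begin{theo}[{\cite[Theorem 1.1]{CP}}]\label{CP}
Let $\cF\subset T_X$ be a saturated subsheaf closed under the Lie bracket. If $\mu_{\min}(\cF)>0$ for some movable class, then the leaves of $\cF$ are algebraic; so $\cF$ is generically the kernel of the differential of a rational map.
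\end{theo}

\section{Key Diophantine ingredients}

Vojta's inequality says that the determinant of the logarithmic tangent bundle has almost non-negative height at integral points. We first extend this from the determinant to every quotient of rank one.

\begin{prop}\label{slopes}
Let $X,D,\mathcal A$ be as in Theorem \ref{vojta}. Let $(P_i)$ be a generic sequence in $X(\QQ)$ which meets $D$ only modulo primes in a fixed finite set, and let $t_i\to\infty$ satisfy $h_{\mathcal A}(P_i)=O(t_i)$. If $\cM$ is a line bundle admitting a non-zero morphism $T_X(-\log D)\to\cM$, then $\limsup h_{\cM}(P_i)/t_i\geq0$.
\end{prop}

\begin{proof}
Suppose not. The group $\mathrm{Pic}(X_{\Qbar})$ is countable. After passing to a subsequence, $\alpha(\mathcal B)=\lim h_{\mathcal B}(P_i)/t_i$ therefore exists for all $\mathcal B\in\mathrm{Pic}(X_{\Qbar})$, and $\alpha(\cM)<0$. The function $\alpha$ is additive and Galois invariant. It is non-negative on effective divisors, since the sequence is generic. If $\mathcal B$ is numerically trivial, then $\mathcal A+m\mathcal B$ is ample for every $m\in\ZZ$, which forces $\alpha(\mathcal B)=0$. So $\alpha$ is a movable class on $X_\CC$, invariant under $\mathrm{Aut}(\CC)$.

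\smallskip\noindent{\bf Step 1: a fibration.}
Put $\cT=T_X(-\log D)$. The image of $\cT$ in $\cM$ has negative slope, so $\mu_{\min}(\cT)<0$. Let $\cF\subset\cT$ be the term of the Harder--Narasimhan filtration which collects the positive slopes; it may be zero. By uniqueness it is defined over $\QQ$. All slopes of $\cT/\cF$ are at most $0$, and one is negative. Hence
\begin{equation}\label{Npos}
\alpha(\cN)>0,\qquad\text{where }\cN=\det(\cT/\cF)^\vee.
\end{equation}
Let $q\geq1$ be the rank of $\cT/\cF$. There is a natural non-zero morphism $\cN\to\Omega^q_X(\log D)$.

Suppose $\cF\neq0$. The Lie bracket induces an $\cO_X$-linear map $\cF\otimes\cF\to\cT/\cF$. It vanishes, because $2\mu_{\min}(\cF)>0\geq\mu_{\max}(\cT/\cF)$. So the saturation $\cF'$ of $\cF$ in $T_X$ is closed under the bracket. Every torsion-free quotient of $\cF'$ contains a quotient of $\cF$ of the same rank, so $\mu_{\min}(\cF')>0$. By Theorem \ref{CP}, the field of rational functions killed by $\cF$ has transcendence degree $q$. This holds over $\QQ$ as well, since $\cF$ is defined over $\QQ$, and it is trivial when $\cF=0$. Call this field $F_0\subset\QQ(X)$.

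Choose $0\neq\omega\in\Omega^q_{F_0/\QQ}$. It is a rational section of $\cN$. Let $\Theta$ be the divisor of this section.

\smallskip\noindent{\bf Step 2: a good model.}
We construct a normal projective variety $X'$, a birational morphism $\sigma\colon X'\to X$, a morphism $\varphi\colon X'\to Y$ onto a smooth projective model of $F_0$, and a reduced simple normal crossings divisor $D_Y$ on $Y$. They will have the following properties for every prime divisor $E\subset X'$ with $\varphi(E)\neq Y$:
\begin{enumerate}
\item[(a)] $\varphi(E)$ is a prime divisor;
\item[(b)] if $\varphi(E)\not\subset D_Y$, then $E\not\subset\sigma^{-1}(D)$ and $E$ has multiplicity one in $\varphi^*\varphi(E)$.
\end{enumerate}
By flattening \cite[5.2.2]{RG} and resolution of the base, there is a projective variety mapping birationally to $X$ and flat over a smooth projective model $Y_1$ of $F_0$. On its normalization, only finitely many non-dominant prime divisors lie over $D$ or are multiple. Let $B\subset Y_1$ be the union of their images. Take a log resolution $Y\to Y_1$ of $B$ which is an isomorphism outside $B$, and let $D_Y$ be the preimage of $B$. Pull the flat family back to $Y$ and normalize. The fibers are equidimensional, which gives (a). Nothing has changed outside $B$, which gives (b).

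\smallskip\noindent{\bf Step 3: comparison of divisors.}
We claim that the Cartier divisor
$$\Delta=\varphi^*(\Div_Y\omega+D_Y)-\sigma^*\Theta$$
is effective, and that $\varphi^{-1}(D_Y)\subset\mathrm{Supp}\,\Delta\cup\sigma^{-1}(D)$.

Let $E\subset X'$ be a prime divisor. Let $o_E$ be the order of $\omega$ along $E$, computed in $\Omega^q(\log E)$ if $E\subset\sigma^{-1}(D)$ and in $\Omega^q$ otherwise. A local generator of $\cN$ pulls back to a regular section of that sheaf. Hence $\ord_E\sigma^*\Theta\leq o_E$.

If $E$ dominates $Y$, then $\omega$ restricts to a non-zero form on $E$. So $o_E=0$ and $\ord_E\Delta\geq0$.

Otherwise, let $e$ be the multiplicity of $E$ in $\varphi^*\varphi(E)$. At the generic point of $\varphi(E)$ write
$$\omega=(\text{unit})\cdot y^{b+1}\,\frac{dy}{y}\wedge dz_2\wedge\dots\wedge dz_q,$$
where $y$ is a local equation of $\varphi(E)$. This shows that $o_E=e(b+1)$ if $E\subset\sigma^{-1}(D)$, and $o_E=e(b+1)-1$ otherwise. If $\varphi(E)\subset D_Y$, then $\varphi^*(\Div_Y\omega+D_Y)$ has order $e(b+1)$ along $E$. So $\ord_E\Delta\geq0$, with strict inequality unless $E\subset\sigma^{-1}(D)$. If $\varphi(E)\not\subset D_Y$, then (b) gives $o_E=b$, and again $\ord_E\Delta\geq0$. Since $X'$ is normal, the claim follows.

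\smallskip\noindent{\bf Step 4: conclusion.}
For large $i$, lift $P_i$ to $P_i'\in X'(\QQ)$. The points $Q_i=\varphi(P_i')$ form a generic sequence in $Y$ and have logarithmic height $O(t_i)$. The inclusion in Step 3 persists modulo all but finitely many primes. So the hypothesis on the $P_i$ gives
$$N^{(1)}(D_Y,Q_i)\leq N^{(1)}(\Delta,P_i')+O(1)\leq h_\Delta(P_i')+O(1).$$
By Theorem \ref{vojta} for $(Y,D_Y)$, applied with arbitrarily small $\eps$,
$$h_{\cN}(P_i)=h_{K_Y+D_Y}(Q_i)-h_\Delta(P_i')+O(1)\leq o(t_i).$$
This contradicts \eqref{Npos}.
\end{proof}

For $x,v\in\QQ^n$ and a place $w$ of $\QQ$, put
$$\|v\|_{x,w}=\max_j\frac{|v_j|_w}{\max(1,|x_j|_w)}.$$

\begin{theo}[Small tangent vectors]\label{small}
Let $V\subset\A^n$ be an irreducible variety of dimension $d\geq1$, and let $\eps>0$. There is a proper closed subset $Z\subset V$ such that, for every $x\in V(R)\setminus Z$, the $\QQ$-vector space $T_xV$ has a basis of vectors $v$ with
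$$\|v\|_{x,p}\leq1\ \text{ for all primes }p,\qquad \|v\|_{x,\infty}\leq H(x)^\eps.$$
\end{theo}

\begin{proof}
Otherwise there is a generic sequence of smooth points $x_i\in V(R)$ with no such basis. Note that $H(x_i)\to\infty$. The conditions at the primes define a lattice $M_i$ in $T_{x_i}V$, whose last successive minimum for $\|\cdot\|_{x_i,\infty}$ exceeds $H(x_i)^\eps$. By Mahler's duality theorem \cite[Ch.~VIII, Theorem VI]{Cas}, the dual lattice contains a primitive linear form $\theta_i$ whose dual norm satisfies
$$\|\theta_i\|\leq d!\,H(x_i)^{-\eps}.$$
By Cramer's rule, $T_{x_i}V$ has a basis of integer vectors of height $H(x_i)^{O(1)}$. On this basis $\theta_i$ takes integer values of size $H(x_i)^{O(1)}$. Hence the point
$$(x_i,\ T_{x_i}V,\ \ker\theta_i)\in(\PP^1)^n\times\mathrm{Gr}(d,n)\times\mathrm{Gr}(d-1,n)$$
has height $H(x_i)^{O(1)}$. Pass to a subsequence which is generic in an irreducible closed subvariety $X_0$. This subvariety dominates $V$.

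Choose a smooth projective $X$ mapping birationally to $X_0$, with two properties. First, if $D_j$ is the pull-back of $\infty$ under the $j$-th projection $X\to\PP^1$, then $D=(D_1+\dots+D_n)_{\rm red}$ has simple normal crossings. Second, the two tautological subspaces of $\QQ(X)^n$ extend to subbundles
$$\cG'\subset\cG\subset\mathcal E=\cO_X(D_1)\oplus\dots\oplus\cO_X(D_n).$$
Such an $X$ is obtained by resolving a graph in a product of Grassmann bundles. For large $i$ our points lift to $P_i\in X(\QQ)$. These have logarithmic height $O(\log H(x_i))$ and meet $D$ only modulo finitely many fixed primes.

A logarithmic vector field does not increase the order of poles along $D$. So applying it to the $n$ coordinate functions defines a morphism $T_X(-\log D)\to\mathcal E$. The image lies in $\cG$, and equals $\cG$ generically because $X$ dominates $V$. We obtain a non-zero morphism to the line bundle $\cM=\cG/\cG'$.

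The norms $\|\cdot\|_{x,w}$ are the metrics on $\mathcal E$ pulled back from the standard metrics on $\cO_{\PP^1}(1)$. The induced subquotient metrics on $\cM$ are adelic, so they compute $h_{\cM}$ up to $O(1)$. Take $m\in M_i$ with $\theta_i(m)=1$. Its class in the fiber $T_{x_i}V/\ker\theta_i$ has norm $1$ at every prime and norm $\|\theta_i\|^{-1}$ at infinity. Thus
$$h_{\cM}(P_i)=\log\|\theta_i\|+O(1)\leq-\eps\log H(x_i)+O(1),$$
contradicting Proposition \ref{slopes}.
\end{proof}

\section{The linearization principle and its proof}

Fix a closed subvariety $V\subset\A^n$ and a number $\eta>0$. Fix also polynomial maps $\pi\colon\A^n\to\A^k$ and $\tau\colon\A^n\to\A^l$, and polynomials $f_1,\dots,f_s$, all with integer coefficients. For $x\in V(R)$, let $\cK(x)$ be the set of $v\in T_xV\cap R^n$ such that $d\tau_x(v)=0$ and
\begin{equation}\label{smallv}
|df_j(v)|_w\leq\eta\,|f_j(x)|_w\qquad\text{for all $j$ and all }w\in S_N.
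\end{equation}

\begin{theo}[Linearization principle: precise version]\label{linear}
Let $\eps>0$. For every non-empty set $A\subset V(R)$ of points of height at most $T$ on which $\tau$ is constant,
$$\#\pi(A)\ll T^\eps\max_{x\in A}\#\,d\pi_x(\cK(x)).$$
The implied constant does not depend on the value of $\tau$.
\end{theo}

Theorem \ref{linearintro} is the case $N=1$, $\tau=0$, $\eta=1$.

\begin{proof}
Shrinking $\cK(x)$, we may assume that $\eta\leq1$ and that the coordinates occur among the $f_j$. Suppose there is a sequence of pairs $(A,T)$ for which the ratio of the two sides tends to infinity. Then $T\to\infty$, and we may assume that $\pi$ is injective on $A$. We omit the index of the sequence and pass to subsequences freely.

Put $\delta=\eps/2n$. Define $\cK'(x)$ like $\cK(x)$, but with $\eta T^\delta$ in place of $\eta$ at the place $\infty$. Put $\Lambda_x=d\pi_x(\cK'(x))$ and $\mu=\max_{x\in A}\#\Lambda_x$. If $B$ is a symmetric convex body of dimension at most $n$, then $T^\delta B$ is covered by $(5T^\delta)^n$ translates of $\frac12B$. Two lattice points in the same translate differ by a lattice point of $B$. Hence $\#\Lambda_x\leq(5T^\delta)^n\,\#d\pi_x(\cK(x))$, and so
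$$\#A\gg\mu\,T^{\eps/2}.$$
In particular $\mu\leq T^{O(1)}$. All elements of $\Lambda_x$ have height $T^{O(1)}$.

\smallskip\noindent{\bf Step 1: a congruence which excludes all of $\Lambda_x\setminus\{0\}$.}
Put $Q=\mu(\log T)^3$. Choose uniformly at random a prime $\ell\in[Q,2Q]$, and then a linear form $\phi$ on $\QQ^k$ with coefficients in $\{0,\dots,\ell-1\}$. For large $T$ we have $\ell\nmid N$. There are $\gg Q/\log T$ such primes, and a non-zero $\xi\in\Lambda_x$ vanishes modulo $O(\log T)$ of them. So $\phi(\xi)\in\ell R$ has probability $O((\log T)^2/Q)$. Call $x$ {\it good} if
\begin{equation}\label{good}
\phi(\xi)\notin\ell R\qquad\text{for all }\xi\in\Lambda_x\setminus\{0\}.
\end{equation}
Each $x$ is good with probability $1-O(1/\log T)$. Fix $\ell$ and $\phi$ for which at least half of the points of $A$ are good. There is then $b\in\{0,\dots,\ell-1\}$ such that the set $A'$ of good points with $\phi(\pi(x))\equiv b\pmod\ell$ satisfies
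$$\#A'\geq\#A/4Q\to\infty.$$

\smallskip\noindent{\bf Step 2: many points at once.}
Let $t\in R^a$, $a=l+k+2$, be the vector consisting of the common value of $\tau$, the integers $\ell$ and $b$, and the coefficients of $\phi$. We have $H(t)\leq T^{C_0}$ for a constant $C_0$. Fix an integer $m>a$ with
\begin{equation}\label{choicem}
(C_0+\delta)\,a/(m-a)<\delta/3.
\end{equation}
The number of values on $A'$ of some coordinate of $\pi$, say $\pi_1$, tends to infinity. A non-zero polynomial cannot vanish on the $m$-th power of a set with more elements than its degree. So we can choose $x^{(1)},\dots,x^{(m)}\in A'$ such that the points
$$y=(\pi_1(x^{(1)}),\dots,\pi_1(x^{(m)}))$$
form a generic sequence in $\A^m$. We may assume that the set of pairs $(j,\nu)$ with $f_j(x^{(\nu)})=0$ is constant along the sequence. For the other pairs write $f_j(x^{(\nu)})=u_{j\nu}c_{j\nu}$, where $u_{j\nu}\in R^*$ and $c_{j\nu}$ is an integer prime to $N$. Finally define $q_\nu\in R$ by
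\begin{equation}\label{congr}
\phi(\pi(x^{(\nu)}))=b+\ell q_\nu.
\end{equation}
Let $z$ be the point with coordinates $t$, $x^{(\nu)}$, $q_\nu$, $u_{j\nu}$, $u_{j\nu}^{-1}$ and $c_{j\nu}$. It is an $R$-point of height $T^{O(1)}$. We may assume that the points $z$ are generic in an irreducible affine variety $W$. All polynomial relations listed above hold on $W$, and $y\colon W\to\A^m$ is dominant.

\smallskip\noindent{\bf Step 3: a forbidden tangent vector.}
For large $T$, the map $dy$ is surjective on $T_zW$. By Theorem \ref{small}, there are $m$ vectors in $T_zW$ whose images under $dy$ are independent, with $\|\cdot\|_{z,p}\leq1$ for all $p$ and $\|\cdot\|_{z,\infty}\leq T^{\delta/3}$.

We want an integer combination $v$ of them with $dt(v)=0$. After clearing denominators, this is a system of $a$ equations in $m$ unknowns with integer coefficients of size at most $T^{C_0+\delta}$. By Siegel's lemma \cite[Lemma 2.9.1]{BG} and \eqref{choicem}, it has a non-zero solution of size at most $T^{\delta/3}$. Thus
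$$dt(v)=0,\qquad dy(v)\neq0,\qquad\|v\|_{z,p}\leq1,\qquad\|v\|_{z,\infty}\leq mT^{2\delta/3}.$$
In particular $v$ has coordinates in $R$. Choose $\nu$ such that the $x^{(\nu)}$-component $v'$ of $v$ satisfies $d\pi_1(v')\neq0$, and put $x=x^{(\nu)}$. Then $v'\in T_xV$ and $d\tau(v')=0$. Differentiating \eqref{congr} gives $\phi(d\pi(v'))\in\ell R$.

If $f_j(x)=0$, then $df_j(v')=0$. Otherwise, dropping indices,
$$\frac{df_j(v')}{f_j(x)}=\frac{du(v)}{u}+\frac{dc(v)}{c},\qquad \frac{du(v)}{u}=-\frac{d(u^{-1})(v)}{u^{-1}}.$$
At each $w\in S_N$ we have $|c|_w\geq1$, and one of $|u|_w$, $|u^{-1}|_w$ is at least $1$. So $df_j(v')/f_j(x)$ has absolute value at most $1$ at the primes dividing $N$, and at most $2mT^{2\delta/3}$ at infinity. For a fixed large $g$ and all large $T$, it follows that $N^gv'\in\cK'(x)$. Then $\xi=d\pi(N^gv')$ contradicts \eqref{good}.
\end{proof}

\section{Generalities about short families}

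We now reduce all the sets in the introduction to products of elementary matrices. Let $E_{m,r}(T)$ be the set of products of $r$ elementary matrices of $\SL_m(R)$, each of height at most $T$.

\begin{defi}
A family $(\cS_T)_{T\geq2}$ of subsets of $\SL_n(\QQ)$ is {\bf short} if there are $N$, $m\geq n$, $r$ and $C$ such that $\cS_T$ is covered by $O((\log T)^C)$ sets of the form
$$E_{m,r}(T^C)\cdot s,\qquad s\in\SL_m(R),\quad H(s)\leq T^C.$$
\end{defi}

The number $N$ may always be replaced by a multiple. Finite unions of short families are short, and so is $(\cS_{T^{C'}})$ for any fixed $C'\geq1$.

\begin{prop}\label{short}
The following families are short.
\begin{enumerate}
\item The commutators $[a,b]$, with $a,b\in\SL_n(R)$ of height at most $T$.
\item The product of two short families, and the conjugates of a short family by elements of $\SL_n(R)$ of height at most $T$.
\item The elements of height at most $T$ in a fixed virtually solvable subgroup $\Delta\subset\SL_n(R)$.
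\item The values $f(\nu)$ with $M_f(\nu)\leq T$, after restriction of scalars. Here $f\colon\ZZ^k\to\SL_n(L)$ is an exponential polynomial whose coefficients and characters take values in a number field $L$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) This is Whitehead's lemma. We have
$$\diag([a,b],1)=\diag(a,a^{-1})\diag(b,b^{-1})\diag((ba)^{-1},ba).$$
Each $\diag(g,g^{-1})$ is a product of six block unitriangular matrices whose off-diagonal blocks are among $g$, $-g^{-1}$, $\pm1$.

(2) Use (1) and the identities $es\cdot e's'=e\,[s,e']\,e'\cdot ss'$ and $a\gamma a^{-1}=[a,\gamma]\gamma$.

(3) First let $u\in\SL_n(R)$ be unipotent of height at most $T$. It fixes a primitive integer vector of height $T^{O(1)}$, which extends to a basis of $\ZZ^n$ of height $T^{O(1)}$. By induction on $n$, the matrix $u$ is conjugate to a unitriangular one by an element of $\SL_n(\ZZ)$ of height $T^{O(1)}$. By (2), these $u$ form a short family.

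By the Lie--Kolchin theorem, a finite index subgroup $\Delta_0\subset\Delta$ is triangular over a number field $L$. Write $\delta=\delta_0g$, with $\delta_0\in\Delta_0$ and $g$ in a fixed set of coset representatives. If $H(\delta)\leq T$, the diagonal entries of $\delta_0$ are units of $\cO_L[1/N]$ of height $T^{O(1)}$. By Dirichlet's unit theorem there are $(\log T)^{O(1)}$ possibilities for them. If $\delta$ and $\delta'$ have the same $g$ and the same diagonal entries, then $\delta'\delta^{-1}$ is unipotent of height $T^{O(1)}$. This proves (3).

(4) Let $\mathfrak X$ be the group generated by the characters of $f$. The group algebra $B=L[\mathfrak X]$ is a regular ring. The functions $\nu^{\mathbf a}\chi(\nu)$ on $\ZZ^k$ are linearly independent, so $f$ is given by a matrix $\Phi\in\SL_n(B[x_1,\dots,x_k])$. Let $\Phi_0\in\SL_n(B)$ be its value at $x=0$.

By the theorem of Bass, Heller and Swan \cite{BHS}, $K_1(B[x_1,\dots,x_k])=K_1(B)$. Hence $\Phi\Phi_0^{-1}$ is a product of elementary matrices in $\SL_m(B[x_1,\dots,x_k])$ for some $m$. Evaluate this fixed factorization at $\nu$. For suitable $N$, all entries lie in $\cO_L[1/N]$ and have height $T^{O(1)}$. The matrix $\Phi_0(\nu)$ depends only on the units $\chi_j(\nu)$, so it takes $(\log T)^{O(1)}$ values. Finally, restriction of scalars turns an elementary matrix into a bounded product of elementary matrices.
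\end{proof}

\section{Differential forms attached to matrices}

Let $F$ be a field of characteristic $0$ and put $\Omega=\Omega_{F/\QQ}$. Let $\cL\subset\Omega\otimes_F\Omega$ be the additive group generated by the tensors $\frac{da}{a}\otimes\frac{db}{b}$, $a,b\in F^*$. For $g,h\in\SL(F)=\bigcup_m\SL_m(F)$, put
$$c(g,h)=\tr(g^{-1}dg\otimes dh\,h^{-1})\in\Omega\otimes_F\Omega.$$
The Leibniz rule gives $c(g,h)+c(gh,k)=c(g,hk)+c(h,k)$. The next lemma is a form of the classical $d\log$ map on $K_2$; compare \cite{vdK}.

\begin{lemma}\label{beta}
There is a function $\beta\colon\SL(F)\to(\Omega\otimes_F\Omega)/\cL$ which vanishes on elementary matrices and satisfies $\beta(gh)=\beta(g)+\beta(h)+c(g,h)$. It has the following properties.
\begin{enumerate}
\item Let $X_i$ be the conjugate of $dg_i\,g_i^{-1}$ by $g_1\cdots g_{i-1}$. Then
$$\beta(g_1\cdots g_k)=\sum_i\beta(g_i)+\sum_{i<j}\tr(X_i\otimes X_j).$$
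\item If $e$ is a product of $r$ elementary matrices with entries $x_1,\dots,x_r$, then $\beta(e)$ is represented by $\omega_e=\sum_{i<j}p_{ij}(x)\,dx_i\otimes dx_j$, with $p_{ij}\in\ZZ[x_1,\dots,x_r]$.
\item If $g$ has entries in a subfield $F_0$, then $\beta(g)$ is represented by a sum of terms $a\,db\otimes db'$ with $a,b,b'\in F_0$.
\item $\beta$ vanishes on $\SL(\QQ)$, on upper and lower unitriangular matrices, and on diagonal matrices.
\end{enumerate}
\end{lemma}

\begin{proof}
Form the central extension of $\SL(F)$ with multiplication
$$(g,\omega)(h,\omega')=(gh,\omega+\omega'+c(g,h)).$$
The cocycle $c$ vanishes on the upper unitriangular group and on its conjugates by permutation matrices. Each Steinberg relation takes place in one such conjugate. So the elements $(e_{ij}(a),0)$ define a homomorphism from the Steinberg group $\mathrm{St}(F)$ to the extension.

The kernel $K_2(F)$ of $\mathrm{St}(F)\to\SL(F)$ is generated by symbols, which are commutators of lifts of diagonal matrices $t,t'$ \cite[\S 8 and Corollary 9.13]{Mil}. Such a commutator maps to $c(t,t')-c(t',t)\in\cL$. Hence, modulo $\cL$, the homomorphism factors through a section $g\mapsto(g,\beta(g))$.

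Property (1) follows by induction, and it implies (2). Property (3) follows from (2), since $\SL(F_0)$ is generated by elementary matrices. In (4), only diagonal matrices need an argument. Formula (1) gives
$$\beta\big(e_{12}(a)e_{21}(-1/a)e_{12}(a)\big)=(1+1-1)\,\frac{da}{a}\otimes\frac{da}{a}\in\cL.$$
The matrices of this form, their conjugates by permutations, and constant matrices generate a group of monomial matrices containing all diagonal ones. Since $c$ takes values in $\cL$ on monomial matrices, (4) follows.
\end{proof}

\begin{rema}\label{generic}
We shall twice prove an upper bound for a set of points on a variety $V$ by proving it for all closed $W\subset V$. By Noetherian induction, we may then assume that $W$ is irreducible and discard any proper closed subset of $W$.

Let $F=\QQ(W)$, and suppose given finitely many identities in $\Omega\otimes_F\Omega$, finitely many $\lambda\in\cL$, and finitely many $a\in F^*$. Write the $a$'s, and all functions occurring in the $\lambda$'s, as quotients of polynomials $f_j$ with integer coefficients. Discard the zeros of the $f_j$, the singular locus, and the poles of all terms involved. At any remaining point $z\in W(R)$, the identities hold as identities of bilinear forms on $T_zW$. For tangent vectors $v,v'$ satisfying \eqref{smallv} and all $w\in S_N$, we have
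$$|da(v)|_w\leq2\eta\,|a(z)|_w,\qquad|\lambda(v,v')|_w\ll\eta^2.$$
The implied constant does not depend on $z$ or $\eta$, so we may choose $\eta$ afterwards.
\end{rema}

\section{An uncertainty principle, and abundance of lattice points}

Let $G\subset\SL_n$ be a connected semi-simple $\QQ$-group with Lie algebra $\fg$. The form $\tr(XX')$ is non-degenerate on $\fg$. Put $\fg_R=\fg\cap M_n(R)$ and $\fg_N=\prod_{w\in S_N}\fg\otimes\QQ_w$. Then $\fg_R$ is a cocompact lattice in $\fg_N$, stable under conjugation by $G(R)$. Let $B(\eta)\subset\fg_N$ be the set of elements all of whose entries have absolute value at most $\eta$ at each $w\in S_N$. For $\gamma\in G(R)$, define
$$J(\gamma)=\vol\big(B(1)\cap\gamma B(1)\gamma^{-1}\big)^{-1}.$$
Let $\psi(a)=\exp\big(2\pi i(\sum_{p\mid N}\{a_p\}_p-a_\infty)\big)$ be the standard character of $\prod_{w\in S_N}\QQ_w$. It is trivial on $R$.

The following lemma is a variant of the large sieve. It is the source of the square root.

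\begin{lemma}\label{sieve}
There is $\eta_0>0$ with the following property. Let $\gamma\in G(R)$ and let $\Lambda\subset\fg_R$ be a finite set. Suppose that each $X\in\Lambda$ is written as
$$X=\xi_X+\gamma\zeta_X\gamma^{-1},\qquad\xi_X,\zeta_X\in B(\eta_0),$$
in such a way that $|\psi(\tr(\xi_XX'))-1|\leq\frac1{10}$ for all $X,X'\in\Lambda$. Then $\#\Lambda\ll J(\gamma)^{1/2}$.
\end{lemma}

\begin{proof}
Let $\fg_R^\vee$ be the $R$-module dual to $\fg_R$ under the trace form. On the compact group $\fg_N/\fg_R^\vee$, consider
$$\Psi(\xi)=\sum_{X'\in\Lambda}\psi(\tr(\xi X')).$$
It is a sum of distinct characters, so $\int|\Psi|^2\ll\#\Lambda$.

Put $O=B(\eta_0)\cap\gamma B(\eta_0)\gamma^{-1}$. By scaling, $\vol O\gg J(\gamma)^{-1}$. For $y\in O$ and $X'\in\Lambda$, the number
$$\tr(yX')=\tr(y\,\xi_{X'})+\tr(\gamma^{-1}y\gamma\,\zeta_{X'})$$
is $O(\eta_0^2)$ at each place. So for small $\eta_0$ we have $|\Psi|\geq\frac12\#\Lambda$ on each set $\xi_X+O$.

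These sets are disjoint. Indeed, if $\xi_X-\xi_{X'}\in O-O$, then
$$\gamma^{-1}(X-X')\gamma=\gamma^{-1}(\xi_X-\xi_{X'})\gamma+\zeta_X-\zeta_{X'}\in\fg_R\cap B(4\eta_0)=\{0\}.$$
They all lie in $B(2\eta_0)$, which injects into $\fg_N/\fg_R^\vee$ for small $\eta_0$. Therefore $(\#\Lambda)^3\vol O\ll\#\Lambda$.
\end{proof}

\begin{lemma}\label{abundance}
Let $\mathbf G$ be an open subgroup of $\prod_{w\in S_N}G(\QQ_w)$, and let $\Gamma\subset G(R)$ be a lattice in $\mathbf G$. There is a compact set $\mathcal C\subset\mathbf G$ such that $J(\gamma)\ll\#(\Gamma\cap\mathcal C\gamma\,\mathcal C)$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Normalize the Haar measure $\mu$ of the unimodular group $\mathbf G$ so that $\mathbf G/\Gamma$ has measure $1$. Let $\cU$ be a small compact symmetric neighborhood of the identity, and put $\cU'=\gamma\cU\gamma^{-1}$. The convolution of the indicator functions of $\cU$ and $\cU'$ has integral $\mu(\cU)^2$. It is supported on $\cU\cU'$ and is bounded by $\mu(\cU^2\cap\cU'^2)$. The logarithm commutes with conjugation, so it maps $\cU^2\cap\cU'^2$ into $B(1)\cap\gamma B(1)\gamma^{-1}$. Hence
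$$\mu(\cU\gamma\,\cU)=\mu(\cU\cU')\gg J(\gamma).$$

Choose a compact symmetric set $\mathcal D$ whose image in $\mathbf G/\Gamma$ has measure at least $2/3$. For every $g\in\mathbf G$ we then have $\sum_{\gamma'\in\Gamma}\mu(g\mathcal D\cap\mathcal D\gamma')\geq1/3$. Integrate this over $g\in\cU\gamma\,\cU$. Only the elements $\gamma'\in\mathcal D\cU\gamma\,\cU\mathcal D$ contribute, and each contributes at most $\mu(\mathcal D)^2$. The lemma follows with $\mathcal C=\mathcal D\cU\cup\cU\mathcal D$.
\end{proof}

\section{Proof of the main theorems}

We first treat the quantitative results.

\begin{prop}\label{count}
Let $G\subset\SL_n$ be a connected semi-simple $\QQ$-group and let $(\cS_T)$ be a short family, defined with the ring $R$. For every $\eps>0$, uniformly in $Y>0$,
$$\#\{\gamma\in\cS_T\cap G(R)\colon J(\gamma)\leq Y\}\ll T^\eps Y^{1/2}.$$
\end{prop}

\begin{proof}
Fix the positions of the $r$ elementary factors, and let $e(x)$, $x\in\A^r$, be their product. Put
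$$V=\{(x,s)\in\A^r\times\SL_m\colon e(x)s\in G\},\qquad\pi(x,s)=e(x)s,\qquad\tau(x,s)=s.$$
By the definition of a short family, it is enough to prove the following for every closed $W\subset V$, every $\eps>0$, and uniformly in $s$:
\begin{equation}\label{goal}
\#\{\pi(z)\colon z\in W(R),\ H(z)\leq T,\ \tau(z)=s,\ J(\pi(z))\leq Y\}\ll T^\eps Y^{1/2}.
\end{equation}
We argue as in Remark \ref{generic}, with $W$ irreducible and $F=\QQ(W)$. Let $\gamma=es\in G(F)$ be the generic value of $\pi$, and put $X=d\gamma\,\gamma^{-1}$. We compute $\beta(\gamma)$ in two ways.

\smallskip\noindent{\bf First computation.}
By Lemma \ref{beta}, $\beta(\gamma)=\omega_e+\beta(s)+c(e,s)$. By part (3) of that lemma, the last two terms are represented by a tensor which vanishes on pairs of vectors killed by $d\tau$.

\smallskip\noindent{\bf Second computation.}
Let $P,P'$ be signed permutation matrices of determinant $1$ such that the leading principal minors of $P^{-1}\gamma P'^{-1}$ are non-zero in $F$. Then
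\begin{equation}\label{LDU}
\gamma=k\,t\,k',\qquad k=Pu^-,\quad k'=u^+P',
\end{equation}
where $u^-$ is lower unitriangular, $u^+$ is upper unitriangular, and $t$ is diagonal. Put
$$\xi=dk\,k^{-1}+k\,(dt\,t^{-1})\,k^{-1},\qquad\zeta=k'^{-1}dk',$$
so that $X=\xi+\gamma\zeta\gamma^{-1}$. By Lemma \ref{beta}(4), $\beta(k)=\beta(t)=\beta(k')=0$. Also $c(k,t)=0$, because $k^{-1}dk$ is strictly lower triangular. Therefore
$$\beta(\gamma)=c(kt,k')=\tr(\xi\otimes\gamma\zeta\gamma^{-1})=\tr(\xi\otimes X)-\tr(\xi\otimes\xi).$$

\smallskip
Comparing the two computations, we find $\lambda\in\cL$, depending on $(P,P')$, such that
\begin{equation}\label{compare}
\tr(\xi\otimes X)=\omega_e+\tr(\xi\otimes\xi)+\lambda\qquad\text{on pairs of vectors killed by }d\tau.
\end{equation}
Apply Remark \ref{generic} to these finitely many identities and to the non-zero entries of all the matrices $u^\pm$ and $t$. This defines polynomials $f_j$, and hence the sets $\cK(z)$ for the variety $W$.

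Let $z\in W(R)$ be a point which has not been discarded, and now write $\gamma=\pi(z)$. Let $w\in S_N$. Gaussian elimination, choosing at each step a pivot of maximal $w$-adic absolute value, gives a pair $(P,P')$ for which \eqref{LDU} holds at $z$ and all entries of $u^\pm$ have absolute value at most $1$. The relevant minors are non-zero at $z$, so this is one of the pairs considered above. Write $\xi_w,\zeta_w$ for the corresponding forms.

The matrices $k^{\pm1}$ and $k'^{\pm1}$ are bounded at $w$. So for $v\in\cK(z)$, the entries of $\xi_w(v)$ and $\zeta_w(v)$ are $O(\eta)$ at $w$. By \eqref{compare},
\begin{equation}\label{nearint}
\big|\tr(\xi_w(v)X(v'))-\omega_e(v,v')\big|_w\ll\eta^2\qquad\text{for all }v,v'\in\cK(z).
\end{equation}
Here $\omega_e(v,v')$ lies in $R$ and does not depend on $w$.

Let $\Lambda=\{X(v)\colon v\in\cK(z)\}$. It is a subset of $\fg_R$, in bijection with $d\pi_z(\cK(z))$, and it is finite because $\xi_w(v)$ and $\zeta_w(v)$ are bounded. For each element of $\Lambda$ choose one $v$. Project $\xi_w(v)$ and $\zeta_w(v)$ orthogonally to $\fg$, with respect to the trace form. This projection commutes with conjugation by $G$ and does not change the traces in \eqref{nearint}. Since $\psi$ is trivial on $R$, the hypotheses of Lemma \ref{sieve} hold if $\eta$ was chosen small enough. Hence
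$$\#\,d\pi_z(\cK(z))\ll J(\pi(z))^{1/2}.$$
Now \eqref{goal} follows from Theorem \ref{linear}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{letters}]
Restrict scalars from a number field containing $K$ and, for Theorem \ref{main}, the coefficients of $f$ and the values of its characters. The group $G$ is replaced by the semi-simple $\QQ$-group $\mathrm{Res}_{K/\QQ}G$. By Proposition \ref{short}, the elements to be counted lie in a short family. Choose $N$ so that $S$ lies above $S_N$. Then $\Gamma$ is a lattice in the open subgroup
$$\mathbf G=\prod_{v\in S}G(K_v)\times\prod_{v\mid N,\ v\notin S}G(\cO_v).$$
Multiplication by a fixed compact subset of $\mathbf G$ changes the height of elements of $\Gamma$, computed over $K$, by a bounded factor. So Lemma \ref{abundance} gives
$$J(\gamma)\ll N_\Gamma(cT)\ll T^{\kappa+\eps}\qquad\text{whenever }H(\gamma)\leq T,$$
for a constant $c$. Proposition \ref{count} concludes the proof.
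\end{proof}

\begin{proof}[Proof of Corollary \ref{classical}]
Both upper bounds are cases of Theorem \ref{main}, with $\kappa=n^2-n$. For the lower bound in (1), an upper unitriangular matrix is a product of $n(n-1)/2$ elementary matrices with the same entries.
\end{proof}

We now turn to arbitrary linear groups.

\begin{prop}\label{balls}
Let $\Gamma\subset\SL_n(\QQ)$ be finitely generated and not virtually solvable. Then the balls $\{\gamma\in\Gamma\colon|\gamma|\leq\log T\}$ do not form a short family.
\end{prop}

\begin{proof}
Suppose they do, with data $N,m,r$. We may assume that $\Gamma\subset\SL_n(R)$.

\smallskip\noindent{\bf Step 1: non-orthogonality.}
Let $G$ be the Zariski closure of $\Gamma$, with Lie algebra $\fg$, and let $\fu$ be the Lie algebra of its unipotent radical. The derived algebra of the reductive Lie algebra $\fg/\fu$ is non-zero. Let $\fh$ be a minimal non-zero $G$-stable $\QQ$-subspace of it. This is a semi-simple ideal. Let $\rho\colon G\to\GL(\fh)$ be the adjoint action.

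The trace form factors through $\fg/\fu$. It is non-degenerate on $\fh$, and the ideal complementary to $\fh$ is orthogonal to $\fh$. Let $X,X'\in\fg$ be rational vectors with $d\rho(X)\neq0$ and $d\rho(X')\neq0$. The $\Gamma$-conjugates of $X'$ span a $G$-stable ideal of $\fg/\fu$. This ideal contains $[\fh,X']\neq0$, and hence contains $\fh$. So it is not orthogonal to $X$.

Fix a finite set $\Gamma_0\subset\Gamma$ whose adjoint operators span the same space as those of $\Gamma$. We have shown that, for all such $X$ and $X'$,
\begin{equation}\label{nonorth}
\tr(X\,gX'g^{-1})\neq0\qquad\text{for some }g\in\Gamma_0.
\end{equation}

The group $\rho(\Gamma)$ is not virtually solvable, so it contains a non-abelian free group \cite{Tits}. Hence there is $c>0$ such that, for large $T$, the ball of radius $\log T$ contains a set $\Sigma$ with $\#\Sigma\geq T^c$ on which $\rho$ is injective.

\smallskip\noindent{\bf Step 2: a variety of relations.}
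Put $k=2(r\cdot\#\Gamma_0+1)$. For $a=(a_1,\dots,a_k)\in\Sigma^k$ and $g\in\Gamma_0$, the element $a_1g\,a_2g\cdots a_kg$ has length $O(\log T)$. By assumption, therefore,
\begin{equation}\label{relation}
a_1g\,a_2g\cdots a_kg=e_g(x_g)\,s_g\qquad(g\in\Gamma_0).
\end{equation}
Here $e_g(x_g)$ is a product of $r$ elementary matrices with entries $x_g\in R^r$, all heights are $T^{O(1)}$, and there are $(\log T)^{O(1)}$ possibilities for $s_g$. By the pigeonhole principle, the positions of the elementary factors and the tuple $s=(s_g)$ are the same for at least $(\#\Sigma)^k/(\log T)^{O(1)}$ tuples $a$. For each of these $a$, choose one point $z=(a,(x_g),s)$ on the variety
$$V\subset G^k\times(\A^r\times\SL_m)^{\Gamma_0}$$
defined by \eqref{relation}. There are finitely many possible varieties $V$.

We will show that each closed $W\subset V$ contains $O(T^\eps(\#\Sigma)^{k-1})$ of the chosen points. For $W=V$ and $\eps<c$, this is a contradiction.

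We argue as in Remark \ref{generic}, with $W$ irreducible. Applying $\beta$ to \eqref{relation} gives, for each $g$,
\begin{equation}\label{rankid}
\sum_{i<j}\tr(X_i^g\otimes X_j^g)+\sum_i\beta(a_i)=\omega_{e_g}+\beta(s_g)+c(e_g,s_g)+\lambda_g,\qquad\lambda_g\in\cL.
\end{equation}
Here $X_i^g$ is the conjugate of $da_i\,a_i^{-1}$ by $a_1g\cdots a_{i-1}g$, and we use the representatives of $\beta(a_i)$ and $\beta(s_g)$ given by Lemma \ref{beta}(3). Remark \ref{generic} provides polynomials $f_j$. Choose $\eta$ so that $|\lambda_g(v,v')|_w<1$ for all $g$, all $w\in S_N$, and all $v,v'$ satisfying \eqref{smallv}.

\smallskip\noindent{\bf Step 3: moving one factor at a time.}
For $1\leq i\leq k$, let $\tau_i$ be the map recording $s$ and all $a_j$ with $j\neq i$. Let $\pi_i=\rho(a_i)$, scaled to have integer coefficients. Let $\cK_i(z)$ be the set $\cK(z)$ for $W$ and $\tau_i$. Let $A_i$ be the set of chosen, non-discarded points $z\in W$ such that $d\pi_i$ vanishes on $\cK_i(z)$.

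On each fiber of $\tau_i$ in $A_i$ the map $\pi_i$ is injective. By Theorem \ref{linear}, such a fiber has $O(T^\eps)$ elements. So $\#A_i\ll T^\eps(\#\Sigma)^{k-1}$. It remains to show that every chosen, non-discarded point of $W$ lies in some $A_i$.

Suppose that $z$ does not. Then there are vectors $v_i\in\cK_i(z)$ with $d\pi_i(v_i)\neq0$, for $i=1,\dots,k$. Evaluate \eqref{rankid} at $(v_i,v_j)$, $i\neq j$. Each $da_l$ kills at least one of the two vectors, and $ds$ kills both. So the terms $\beta(a_l)$, $\beta(s_g)$ and $c(e_g,s_g)$ disappear. The remaining terms other than $\lambda_g$ take values in $R$. Hence $\lambda_g(v_i,v_j)$ lies in $R$, and it is zero by the product formula. Thus
$$\omega_{e_g}(v_i,v_j)=\begin{cases}\tr\big(X_i^g(v_i)X_j^g(v_j)\big)&\text{if }i<j,\\ 0&\text{if }i>j.\end{cases}$$
For $j=i+1$, this is $\tr(X\,gX'g^{-1})$ with $X=a_i^{-1}da_i(v_i)$ and $X'=da_{i+1}(v_{i+1})\,a_{i+1}^{-1}$. By \eqref{nonorth}, it is non-zero for some $g\in\Gamma_0$.

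By the choice of $k$, a single $g$ works for a set $I$ of more than $r$ odd indices $i$. The matrix
$$\big(\omega_{e_g}(v_i,v_{j+1})\big)_{i,j\in I}$$
is then triangular with non-zero diagonal, so its rank exceeds $r$. But $\omega_{e_g}$ is pulled back from $\A^r$, so its rank is at most $r$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
(1) The group lies in $\SL_n(L)$ for a number field $L$. If it is not virtually solvable, it contains a free subgroup $\Gamma$ of rank two \cite{Tits}. Elements of $\Gamma$ of length at most $\log T$ have height $T^{O(1)}$, so they are values $f(\nu)$ with $M_f(\nu)\leq T^{O(1)}$. After restriction of scalars, Proposition \ref{short}(4) contradicts Proposition \ref{balls}.

(2) Suppose that $\Gamma$ is not virtually solvable. By specialization (\cite[Proposition 2.1]{CRRZ}; see also \cite[Lemma 7.2]{CDRRZ}), it has a linear representation over a number field whose image is not virtually solvable. Compose it with $g\mapsto\diag(g,\det g^{-1})$ and restrict scalars. We obtain a quotient $\overline\Gamma\subset\SL_n(R)$, for suitable $n$ and $N$, which is not virtually solvable.

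An element of $\overline\Gamma$ of length at most $\log T$ lifts to an element of $\Gamma$ of the same length. It is therefore a product of at most $r$ letters, relative to the images of the $\Delta_i$, with constituents of height $T^{O(1)}$. By Proposition \ref{short}, these products form a short family. This again contradicts Proposition \ref{balls}.
\end{proof}

\section{Open questions}

Our results show that the parameters must exceed every fixed power of the height, but they give no explicit rate. The reason is that $\eps$ in Theorem \ref{vojta} is chosen after $C$.

\vskip2mm
\noindent{\bf Question.} Fix a large $r$. What is the order of magnitude of the least $M(T)$ such that every matrix in $\SL_3(\ZZ)$ of height at most $T$ is a product of $r$ elementary matrices of height at most $M(T)$?
\vskip2mm

By Corollary \ref{classical}, $\log M(T)/\log T\to\infty$.

Theorem \ref{groups} says that bounded generation of a non-virtually solvable linear group always needs very large parameters. The known constructions obtain them from the arithmetic of a full ring of $S$-integers. Our method does not decide whether there is any other source.

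\vskip2mm
\noindent{\bf Question.} Let $G$ be an absolutely almost simple group over a number field, and let $\Gamma\subset G(\Qbar)$ be Zariski dense with (BG). Is $\Gamma$ necessarily $S$-arithmetic, for some form of $G$ over some number field?

\end{document}
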